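\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathbf W}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}

\begin{document}

\title{\bf LIMITING LAWS FOR LONG BRIDGES WITH EXCHANGEABLE INCREMENTS PERTURBED BY THEIR ONE-SIDED MAXIMUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract.} Roynette, Vallois and Yor found the limit laws of long Brownian bridges penalized by their maximum. We show that these results rest on exchangeability alone. Consider a bridge of length $t$ from $0$ to $a$, with exchangeable increments, whose local statistics are those of a L\'evy process. We prove that it stays below $y$ with probability asymptotic to $U(y)\hat U(y-a)/t$, where $U$ and $\hat U$ are the ladder renewal functions. If the L\'evy process oscillates, the conditioned law converges, and the limit is the same when the endpoint is random or tends to $-\infty$. No moment or domain of attraction assumption is made. We deduce a ballot theorem for arbitrary integer sequences, and the full phase diagram of the weight $e^{\lambda S_t+\mu X_t}$ for every oscillating non-lattice L\'evy process. We also explain why the exponential functionals of Hariya and Yor have the same phase diagram.

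\medskip
\noi{\bf Key words and phrases}: penalization, one-sided maximum, long bridges, exchangeable increments, ballot theorem, L\'evy process.

\smallskip
\noi{\bf AMS subject classifications}: 60G09, 60G51, 60F17, 60G44, 60C05.

\section{Introduction}

\noi{\bf 1.1} Let $\Omega$ be the space of c\`adl\`ag paths from $\R_+$ to $\R$ starting at $0$, with coordinate process $(X_t)$ and natural filtration $(\F_t)$. Put
$$S_t=\sup_{s\le t}X_s,\qquad D_t=S_t-X_t .$$
We write $X_{s,v}$, $S_{s,v}$, $D_{s,v}$ for the values at time $v-s$ of $X$, $S$, $D$ computed on the shifted path $\vartheta_sX=X_{s+\cdot}-X_s$. Given a probability $P_t$ on $\F_t$ and a weight $F_t\ge0$, the penalized law is $F_t\cdot P_t/E_t[F_t]$. Probabilities $Q_t$ are said to {\it converge} to $Q$ if $Q_t(\Gamma)\to Q(\Gamma)$ as $t\to\infty$, for every $u$ and every $\Gamma\in\F_u$.

We start from the following results of Roynette, Vallois and Yor. Here $Q^{(y)}$ is the law of a Brownian motion run until it hits $y$, followed by $y$ minus a three-dimensional Bessel process.

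\begin{theo}[\cite{RVY3}, Theorems 1.3 and 1.7]\label{tB} Let $X$ be a Brownian motion.
\begin{enumerate}
\item Conditionally on $X_t=a$ and $S_t=y$, the law of $X$ converges to
\begin{equation}\label{mixB}
\frac1{2y-a}\Big((y-a)Q^{(y)}+\int_0^yQ^{(x)}dx\Big).
\end{equation}
\item The law penalized by $e^{\lambda S_t+\mu X_t}$ converges for all $(\lambda,\mu)$. The limit is of three different types, on three regions of the plane.
\end{enumerate}
\end{theo}

The proofs use the density of $(X_t,S_t)$ and Pitman's theorem, so they do not tell how far the phenomena extend. Moreover, Section 5 of \cite{RVY3} observes that the same three regions occur in the work of Hariya and Yor \cite{HY} on exponential functionals, and leaves this coincidence with only a heuristic explanation. We address both points.

\medskip
\noi{\bf 1.2} Throughout, $P$ is the law of a non-deterministic L\'evy process. We set
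\begin{equation}\label{V}
V(y,z)=\int_0^\infty P(S_r\le y,\ D_r\le z)\,dr .
\end{equation}
This function is finite, and it factorizes as $V(y,z)=U(y)\hat U(z)$ (see Section \ref{prel}). The factors are the renewal functions of the two ladder height processes, and vanish on $(-\infty,0)$. For Brownian motion $V(y,z)=2yz$.

A {\it rearrangement} of an interval $I$ cuts $I$ into finitely many subintervals and concatenates the corresponding pieces of the path in another order. A random variable is {\it $I$-invariant} if no rearrangement of $I$ changes it. A probability on $\F_t$ is {\it exchangeable} if all rearrangements of $[0,t]$ preserve it. A quantity is {\it negligible} if it is $O(t^{-k})$ for every $k$.

\begin{defi}\label{def}
A family $(P_t)$ of exchangeable probabilities, indexed by an unbounded set of times, is {\it modelled on $P$} if, for all $u,\eps>0$ and every bounded $\F_u$-measurable $G$,
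$$P_t\Big(\Big|\frac1n\sum_{j=0}^{n-1}G\circ\vartheta_{ju}-E[G]\Big|>\eps\Big)\quad\text{is negligible, where } n=\lfloor t/u\rfloor .$$
\end{defi}

Section \ref{bri} checks this for three classes of examples.
\begin{itemize}
\item[(A)] {\it Symmetric weights.} $P_t=\Delta_t\cdot P$, where $\Delta_t$ is a $[0,t]$-invariant density bounded by $e^{o(t)}$.
\item[(B)] {\it L\'evy bridges.} $P$ oscillates and has jointly continuous densities $p_t(x)$, with $p_1$ bounded and positive. $P_t$ is the bridge from $0$ to $a_t$, where $a_t=o(t)$.
\item[(C)] {\it Random orderings.} For each $n$ we are given $n$ integers, whose empirical distribution converges to a probability $p\ne\delta_0$ on $\mathbb Z$. Under $P_n$ they are the jumps of the path, placed at independent uniform times in $[0,n]$. Here $P$ is compound Poisson with rate $1$ and jump law $p$.
\end{itemize}

Our first result is the general form of the Brownian estimate $P(S_t\le y\,|\,X_t=a)\sim2y(y-a)/t$.

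\begin{theo}\label{t1}
Let $(P_t)$ be modelled on $P$, with $X_t\ge-b$ a.s.\ for a constant $b$. Then for every $y>0$,
\begin{equation}\label{ballot}
t\,P_t(S_t\le y)=U(y)\,E_t\big[\hat U(y-X_t)\big]+o(1).
\end{equation}
\end{theo}

Suppose now that $P$ oscillates, that is, $\sup X=-\inf X=\infty$ a.s. There is then a $\sigma$-finite measure $\W$, carried by $\{S_\infty<\infty\}$, such that
\begin{equation}\label{W}
\W(\Gamma;\,S_\infty\le y)=E\big[1_\Gamma\,U(y-X_u);\ S_u\le y\big],\qquad\Gamma\in\F_u,\ y\ge0 .
\end{equation}
Let $\hat\W$ be the measure built in the same way from $-X$ and $\hat U$. Under $P_t$, let $\hat X_s=X_{(t-s)-}-X_t$ be the path seen from its end, and $\hat S$ its running maximum.

\begin{theo}\label{t2}
Let $P$ oscillate, let $(P_t)$ be modelled on $P$, and let $y>0$.
\begin{enumerate}
\item Assume $\liminf tP_t(S_t\le y)>0$. This holds if $\liminf P_t(X_t\le y')>0$ for some $y'<y$. Then $P_t(\,\cdot\,|\,S_t\le y)$ converges to $\W(\,\cdot\,|\,S_\infty\le y)$.
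\item Assume $X_t\ge-b$ a.s. For every bounded measurable function $\Xi$ of $(X_s,\hat X_s)_{s\le u}$,
\begin{equation}\label{two}
t\,E_t[\Xi;\,S_t\le y]=\int P_t(X_t\in da)\ \W\otimes\hat\W\big[\Xi;\ S_\infty\le y,\ \hat S_\infty\le y-a\big]+o(1).
\end{equation}
\item Assume $X_t\to-\infty$ in probability. Then $P_t(S_t\le x)/P_t(S_t\le y)\to U(x)/U(y)$ for every $x>0$.
\end{enumerate}
\end{theo}

In point 1 the limit thus retains no trace of the endpoint, or of any other symmetric constraint of subexponential cost. Examples (C) and (B) give the following.

\begin{coro}\label{cor}
\begin{enumerate}
\item For each $n$, take $n$ integers with a fixed sum $a$, whose empirical distribution converges to a probability $p\ne\delta_0$ on $\mathbb Z$. Let $y\ge a^+$ be an integer. The proportion of the $n!$ orderings whose partial sums are all at most $y$ is asymptotic to
$$\frac1n\sum_{k\ge0}\mathbb P\big(M_k\le y,\ M_k-Y_k\le y-a\big),$$
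where $Y$ is the random walk with step law $p$ and $M_k=\max_{0\le j\le k}Y_j$.
\item Let $P_t$ be the bridge from $0$ to a fixed $a$ in {\rm(B)}, and put $Q^{(y)}=\W(\,\cdot\,|\,S_\infty=y)$. For $\varphi$ continuous with compact support and $\Gamma\in\F_u$, the quantity $tE_t[1_\Gamma\varphi(S_t)]$ converges to
\begin{equation}\label{mix}
\int\varphi(y)\Big\{\hat U(y-a)\,Q^{(y)}(\Gamma)\,U(dy)+\Big(\int_{[0,y)}Q^{(x)}(\Gamma)\,U(dx)\Big)\hat U(dy-a)\Big\}.
\end{equation}
In particular the bridges penalized by $\varphi(S_t)$ converge, if $\varphi\ge0$ and (\ref{mix}) is positive for $\Gamma=\Omega$.
\end{enumerate}
\end{coro}

For Brownian motion the braces in (\ref{mix}) are proportional to the mixture (\ref{mixB}). By (\ref{two}), the two terms correspond to a maximum reached near the beginning and near the end of the bridge.

\medskip
\noi{\bf 1.3} We turn to the phase diagram. Let $P$ oscillate and put $\psi(\gamma)=\log E[e^{\gamma X_1}]\in[0,\infty]$. When $\psi(\gamma)<\infty$, let $P^{(\gamma)}$ be the Esscher transform, with density $e^{\gamma X_u-u\psi(\gamma)}$ on $\F_u$. We always write
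$$\alpha=\lambda+\mu .$$
The weight $e^{\lambda S_t+\mu X_t}$ is integrable exactly when $\psi(\alpha\vee0)$ and $\psi(\mu\wedge0)$ are finite (see Section \ref{pexp}). These parameters split into
$$R_1=\{\alpha<0\le\mu\},\quad R_2=\{\alpha\ge0,\ \psi(\alpha)\ge\psi(\mu\wedge0)\},\quad R_3=\{\mu<0,\ \psi(\mu)>\psi(\alpha\vee0)\}.$$
For Brownian motion these are the regions of \cite{RVY3}. We call $P$ {\it non-lattice} if $X_1$ is not carried by a set $c+h\mathbb Z$.

\begin{theo}\label{t3}
Let $P$ be oscillating and non-lattice. Whenever $e^{\lambda S_t+\mu X_t}$ is integrable, the law $P$ penalized by this weight converges. Up to normalization, the limit is
$$e^{\alpha S_\infty}\cdot\W\ \text{ on }R_1,\qquad P^{(\alpha)}\ \text{ on }R_2,\qquad e^{\lambda S_\infty}\cdot P^{(\mu)}\ \text{ on }R_3 .$$
\end{theo}

\begin{theo}\label{t4}
Assume in addition that $\psi$ is finite everywhere, and put $A_t=\int_0^te^{X_s}ds$. For all $(\lambda,\mu)$, the law $P$ penalized by $A_t^\lambda e^{\mu X_t}$ converges. Up to normalization, the limit is
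$$A_\infty^{\alpha}\cdot\W\ \text{ on }R_1,\qquad P^{(\alpha)}\ \text{ on }R_2,\qquad A_\infty^{\lambda}\cdot P^{(\mu)}\ \text{ on }R_3 .$$
\end{theo}

\begin{rem}
\begin{enumerate}
\item By (\ref{W}), on $R_1$ the limit in Theorem \ref{t3} has density on $\F_u$ proportional to the Az\'ema--Yor type martingale
$$e^{\alpha S_u}U(S_u-X_u)+\int_{(S_u,\infty)}e^{\alpha y}\,U(dy-X_u).$$
\item Theorem \ref{t4}, applied to twice a Brownian motion, is the setting of \cite{HY}. The two diagrams coincide for the following reasons. On $R_3$, and on $R_2$ when $\alpha>0$, one proof covers both weights. For the remaining parameters, $\log A_t-S_t$ stays tight under both penalized laws. This justifies the replacement of $A_t$ by $e^{S_t}$ suggested in \cite{RVY3}.
\end{enumerate}
\end{rem}

\noi{\bf 1.4} Estimates of type (\ref{ballot}) are classical for skip-free paths, where the cycle lemma applies \cite{Ta}. In that case, limits without moment assumptions are familiar from the theory of random trees \cite{J}. For general steps, the results we know require independent increments in the domain of attraction of a stable law: see \cite{AR,VW,Do,CC} for random walks and \cite{DR} for L\'evy processes. Those papers also allow levels that grow with $t$, which we do not.

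For an oscillating random walk with a free endpoint, the analogue of point 1 of Theorem \ref{t2} is due to Bertoin and Doney \cite{BD}. For L\'evy processes it was obtained with an exponential clock in \cite{CD}, and with an exponential endpoint weight, under exponential moments, in \cite{Hi}. Penalization by the maximum at deterministic times was carried out for Brownian motion in \cite{RVY2} and for stable processes in \cite{YYY}. In the stable case $\W$ appears in \cite{Y}, following \cite{NRY}. Recent work on other penalizations of general L\'evy processes uses random clocks \cite{TY}, or assumes regular variation \cite{I}. The asymptotics of moments of $A_t$ are studied in \cite{LX,PS}.

We borrow several tools. These are Spitzer's lemma \cite{Sp} and its stick-breaking form \cite{PU,AU}, the Littlewood--Offord inequality \cite{E}, the combination of Fatou's lemma with harmonicity from \cite{BD}, and the Chung--Erd\H{o}s approach to ratio limits \cite{CE,St}. The new step is in Section \ref{main}. We split the sticks into those of an exponential time and a finite family of long ones. A long stick is unlikely to have a prescribed height, in comparison with the same configuration without that stick. All errors are therefore relative to the unknown probability $P_t(S_t\le y)$, whose order of magnitude is never needed.

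Section \ref{prel} contains preliminaries. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{main}, Corollary \ref{cor} in Section \ref{bri}, and Theorems \ref{t3} and \ref{t4} in Sections \ref{pexp} and \ref{hy}.

\section{Preliminaries}\label{prel}

\noi{\bf 2.1} Let $e=e_q$ be an independent exponential time of rate $q$, and put
$$h_q(y)=P(S_e\le y),\qquad\hat h_q(z)=P(D_e\le z).$$
By the Wiener--Hopf factorization (\cite{B}, Chapter VI), $S_e$ and $D_e$ are independent, and $D_e$ has the law of $\sup_{s\le e}(-X_s)$. Hence
\begin{equation}\label{WH}
q^{-1}h_q(y)\hat h_q(z)\uparrow V(y,z)\qquad(q\downarrow0).
\end{equation}
Now $V(y,z)$ is at most the mean time spent in $[-z,y]$ before exceeding $y$. This is finite, because $P$ is transient or oscillates. Also $V(y,z)>0$ for $y,z>0$. So $V$ factorizes, and $h_q(x)/h_q(y)\to U(x)/U(y)$ for $y>0$.

Suppose that $P$ oscillates. The Markov property gives
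$$h_q(y)=P(S_e\le y,\ e\le u)+e^{-qu}E[h_q(y-X_u);S_u\le y].$$
Multiply by $\hat h_q(1)/q$. The first term is then at most $u\hat h_q(1)$, which tends to $0$. By (\ref{WH}) we recover the known identity
\begin{equation}\label{harm}
U(y)=E[U(y-X_u);\ S_u\le y].
\end{equation}
So the right side of (\ref{W}) defines a finite measure for each $y$. The strong Markov property shows that $h_q$ is subadditive, and hence so is $U$. For $y<y'$ it follows that
$$0\le E[U(y'-X_v)-U(y-X_v);S_v\le y]\le U(y'-y)P(S_v\le y)\to0\qquad(v\to\infty).$$
Thus the measure for $y$ is the restriction to $\{S_\infty\le y\}$ of the measure for $y'$. This defines $\W$.

\medskip
\noi{\bf 2.2} An exchangeable law has no fixed jump times. Under it, the joint law of $X_t$ and of the increments over disjoint intervals depends only on the lengths of these intervals. A {\it uniform stick-breaking} of an interval cuts it at a uniform point, sets the right piece aside, and repeats the operation on the left piece.

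\begin{lemma}\label{l1}
Let $P_t$ be exchangeable and $I=[s,v]\subset[0,t]$. The identities in 1 and 2 hold jointly with any $I$-invariant variables.
\begin{enumerate}
\item $S_{s,v}$ has the law of $S_{s,\rho}+X_{\rho,v}^+$, with $\rho$ independent and uniform on $I$.
\item $(S_{s,v},D_{s,v})$ has the law of $(\sum\xi_i^+,\sum\xi_i^-)$, where the $\xi_i$ are the increments over an independent uniform stick-breaking of $I$.
\item For $0<r\le t$, $\ P_t(S_r\le y,\ D_r\le y-X_t)\le(t/r)\,P_t(S_t\le y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spitzer's lemma \cite{Sp} states the following. The maximum of the partial sums, including $0$, of $n$ reals in uniform random order has the law of $\sum_c(\sum_{i\in c}x_i)^+$, where $c$ runs over the cycles of a uniform permutation. The cycle of a uniformly chosen element is a uniform subset of uniform size, and the other cycles form a uniform permutation of its complement. Apply this to the increments over $n$ equal cells of $I$ and let $n\to\infty$. This gives 1. Iterating 1 gives 2, since the maximum over the remaining left piece tends to $0$.

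The event in 3 is $\{S_r+X_{r,t}^+\le y\}$. By 1, applied first on $[0,r]$ and then on $[0,t]$, its probability is
$$\frac1r\int_0^rP_t(S_s+X_{s,r}^++X_{r,t}^+\le y)\,ds\le\frac1r\int_0^tP_t(S_s+X_{s,t}^+\le y)\,ds=\frac trP_t(S_t\le y).\qedhere$$
\end{proof}

In the next two lemmas $(P_t)$ is modelled on $P$ and $\sqrt t\le v\le t$. The variables $\Psi\in[0,1]$ and $\zeta$ are $[0,v]$-invariant, and the negligible terms $\eta_t$ do not depend on $v$, $\Psi$ or $\zeta$.

By exchangeability, the first $\lfloor v/u\rfloor$ blocks of length $u$ are a sample without replacement from all the blocks. By Hoeffding's inequality for such samples \cite{Ho},
\begin{equation}\label{sub}
\text{the estimate of Definition \ref{def} also holds with $n=\lfloor v/u\rfloor$, uniformly in $v$.}
\end{equation}

\begin{lemma}\label{l2}
Let $G\in[0,1]$ and $Y\in\R^2$ be functions of $(X_s)_{s\le u}$ and of an independent auxiliary variable. Put $g(c)=E[G;Y\le c]$, the order being coordinatewise. For every $\eps>0$,
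$$\big|E_t[\Psi G;\ Y\le\zeta]-E_t[\Psi g(\zeta)]\big|\le\eps E_t[\Psi]+\eta_t .$$
\end{lemma}

\begin{proof}
Let $G_c$ be the average of $G1_{\{Y\le c\}}$ over the auxiliary variable. Since $\Psi$ and $\zeta$ are invariant, we may replace $G_\zeta$ by its empirical mean over the blocks of length $u$ in $[0,v]$. Take quantiles of the two coordinates of $Y$, with both strict and weak inequalities. This yields finitely many pairs $G^-\le G^+$ with $E[G^+-G^-]\le\eps/2$, such that each $G_c$ lies between the members of one pair. Applying (\ref{sub}) to these finitely many functions, we see that the empirical mean of $G_c$ is within $\eps$ of $g(c)$ for all $c$ at once, outside an event of negligible probability.
\end{proof}

\begin{lemma}\label{l3}
For every $R$ there is $C_R$ such that, for $0<s<v$,
$$E_t\big[\Psi;\ |X_s-\zeta|\le R\big]\le\frac{C_R}{\sqrt{s\wedge(v-s)}}\,E_t[\Psi]+\eta_t .$$
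\end{lemma}

\begin{proof}
We may assume $k:=\lfloor s\wedge(v-s)\rfloor\ge2$. Consider the $n\ge v-2$ cells $[s+j,s+j+1]$, $j\in\mathbb Z$, contained in $[0,v]$. Since $X_1$ is not constant under $P$, there are $c$ and $\delta>0$ such that $P(X_1\le c)$ and $P(X_1\ge c+\delta)$ both exceed $2\delta$. Call a cell {\it low} or {\it high} if its increment is of the first or the second kind. By (\ref{sub}), outside an event of negligible probability, the numbers $l$ and $h$ of low and high cells are both at least $\delta n$.

Fix such a path and permute its cells uniformly. This preserves $P_t$, $\Psi$ and $\zeta$. Match $k$ positions to the left of $s$ with $k$ positions to the right, and let $N$ be the number of pairs of type (low, high). A given pair has this type with probability $\pi=lh/(n(n-1))\ge\delta^2$. Two given pairs both have it with probability at most $\pi^2+C/n$. So $N$ has mean at least $\delta^2k$ and variance at most $Ck$. Hence $N\ge\delta^2k/2$, except with probability $C/k$.

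Now swap the two cells of each pair independently with probability $1/2$, which again preserves the law. Then $X_s$ becomes a constant plus a sum with independent random signs, in which at least $N$ coefficients have modulus at least $\delta/2$. By Erd\H{o}s's inequality \cite{E}, such a sum falls in a given interval of length $2R$ with probability at most $C(1+R/\delta)(1+N)^{-1/2}$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{main}

Fix $y>0$ and put $z=y-X_t$ and $\Pi_t=tP_t(S_t\le y)$. The parameter $q>0$ is small and stays fixed as $t\to\infty$. The terms $o(\cdot)$ may depend on $q$, but the constants $C$ do not.

\medskip
\noi 1) {\it Separating the long sticks.} On finite families $\tau=(s_1,\dots,s_m)$ of lengths, define the measure
$$\mathbb L(d\tau)=\frac1q\sum_{m\ge0}\frac1{m!}\prod_{i=1}^m\frac{1-e^{-qs_i}}{s_i}\,ds_i .$$
Mix the uniform stick-breaking of $[0,r]$ with respect to Lebesgue measure $dr$. We claim that the resulting family of lengths is the union of the sticks of $[0,e_q]$ and of an independent $\tau$ distributed according to $\mathbb L$.

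Indeed, the sticks of $[0,e_p]$ form a Poisson process with intensity $e^{-ps}ds/s$ (see \cite{PU}). For $p<q$, this intensity is the sum of $e^{-qs}ds/s$ and of $(e^{-ps}-e^{-qs})ds/s$, which has mass $\log(q/p)$. Divide the law by $p$ and let $p\downarrow0$: the claim follows by monotone convergence. Under $\mathbb L$ the total length $|\tau|$ has Laplace transform $1/q+1/p$ at $p$, so $\mathbb L(|\tau|\le t)=t+1/q$.

Put $v=t-|\tau|$ and lay the sticks of $\tau$ end to end on $[v,t]$. Let $\xi_i$ be the increments of $X$ over them, and $\tau^\pm=\sum_i\xi_i^\pm$. Let $G\in[0,1]$ be $\F_u$-measurable. Point 1 of Lemma \ref{l1} on $[u,t]$, followed by point 2 and the claim, gives
\begin{align}
&(t-u)E_t[G;S_t\le y]=\int_u^tE_t\big[G;\ S_u\le y,\ X_u+S_{u,r}\le y,\ D_{u,r}\le z\big]dr\label{id1}\\
&\quad=\int\mathbb L(d\tau)\,E_t\big[G;\ S_u\le y,\ X_u+S_{u,u+e}\le y-\tau^+,\ D_{u,u+e}\le z-\tau^-,\ u+e\le v\big].\label{id2}
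\end{align}
In the last line we used point 2 once more, to reassemble the sticks of $[u,u+e]$.

\medskip
\noi 2) {\it Removing a long stick.} Write $\K[\Psi]=\int\mathbb L(d\tau)1_{\{v\ge\sqrt t\}}E_t[\Psi]$. Let $\tau^i$ denote $\tau$ with its $i$-th stick removed.

\begin{lemma}\label{l4}
Let $\Psi(\tau)\in[0,1]$ and $\zeta(\tau)\in\R$ be functions of $X_t$ and of the lengths and increments of the sticks of $\tau$. Uniformly in $\Psi$ and $\zeta$,
$$\K\Big[\sum_i\Psi(\tau^i)1_{\{|\xi_i-\zeta(\tau^i)|\le R\}}\Big]\le C_R\sqrt q\ \K[\Psi]+o(1).$$
\end{lemma}

\begin{proof}
Use the product form of $\mathbb L$, and move the removed stick to the beginning of the path. The left side is then at most
$$\K\Big[\int_0^v\frac{1-e^{-qs}}s\,\Psi(\tau)1_{\{|X_s-\zeta(\tau)|\le R\}}\,ds\Big].$$
Apply Lemma \ref{l3}. The negligible term is integrated against a mass at most $qt(t+1/q)$. Since $(1-e^{-qs})/s$ decreases,
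$$\int_0^v\frac{1-e^{-qs}}{s\sqrt{s\wedge(v-s)}}\,ds\le2\int_0^\infty(1-e^{-qs})s^{-3/2}ds=4\sqrt{\pi q}.\qedhere$$
\end{proof}

Introduce the three finite quantities
$$N=\K[\tau^+\le y,\ \tau^-\le z],\quad\Lambda^*=\K\big[h_q(y-\tau^+)\hat h_q(z-\tau^-)\big],\quad\Lambda=\K\big[\hat h_q(z-\tau^-);\ \tau^+=0\big].$$
Removing a stick can only increase each of the three integrands. If $0<\tau^+\le y$, some $\xi_i$ lies in $(0,y]$. So Lemma \ref{l4} gives
\begin{equation}\label{Ls}
\Lambda^*\le h_q(y)\Lambda+C\sqrt q\,\Lambda^*+o(1).
\end{equation}
Next split $N$ into four parts.
\begin{itemize}
\item The part $\tau^+>0$ is at most $C\sqrt qN+o(1)$, for the same reason.
\item The part where $\tau\ne\emptyset$, $\tau^+=0$ and $0\le z-\tau^-<1$ obeys the same bound. Indeed each $\xi_i$ is then within distance $1$ of $(\tau^i)^--z$.
\item The part $\tau=\emptyset$ is at most $1/q$.
\item On the rest, $\tau^+=0$ and $z-\tau^-\ge1$, so this part is at most $\Lambda/\hat h_q(1)$.
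\end{itemize}
For small $q$ we conclude that $N=O(1+\Lambda)$.

\medskip
\noi 3) {\it The two basic estimates.} Take $u=0$ and $G=1$ in (\ref{id2}). The part $v<\sqrt t$ comes from $r>t-\sqrt t$ in (\ref{id1}). By point 3 of Lemma \ref{l1}, it is at most $2\sqrt t\,P_t(S_t\le y)=o(\Pi_t)$.

On the part $v\ge\sqrt t$, restrict $e$ to $[0,K]$, at a cost of at most $e^{-qK}N$. Then apply Lemma \ref{l2} with $\Psi=1_{\{\tau^+\le y,\tau^-\le z\}}$ and $\zeta=(y-\tau^+,z-\tau^-)$. Since $S_e$ and $D_e$ are independent under $P$, and $K$ is arbitrary, this part equals $\Lambda^*+o(1+N)$. With (\ref{Ls}) we obtain
\begin{equation}\label{up}
(1-o(1))\,\Pi_t\le(1+C\sqrt q)\,h_q(y)\Lambda+o(1+\Lambda).
\end{equation}
For general $u$ and $G$, keep only the part of (\ref{id2}) where $\tau^+=0$ and $v\ge\sqrt t$. The same use of Lemma \ref{l2} gives
\begin{equation}\label{low}
t\,E_t[G;S_t\le y]\ge E\big[G\,h_q(y-X_u);\ S_u\le y\big]\,\Lambda-o(1+\Lambda).
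\end{equation}
Finally, the term $\tau=\emptyset$ shows that
\begin{equation}\label{empty}
\Lambda\ge q^{-1}E_t[\hat h_q(z)].
\end{equation}

\medskip
\noi 4) {\it Proof of point 1 of Theorem \ref{t2}.} The sufficient condition follows from (\ref{empty}) and from (\ref{low}) with $u=0$. If $\liminf\Pi_t>0$, then $\liminf\Lambda>0$ by (\ref{up}). Dividing (\ref{low}) by (\ref{up}),
$$\liminf_{t\to\infty}E_t[G\,|\,S_t\le y]\ge\frac{E[G\,h_q(y-X_u);\ S_u\le y]}{(1+C\sqrt q)\,h_q(y)} .$$
Let $q\downarrow0$. By Fatou's lemma, the lower limit is at least $\W[G\,|\,S_\infty\le y]$. The same holds for $1-G$. By (\ref{harm}) the two bounds add up to $1$, so the limit exists and has this value.

\medskip
\noi 5) {\it Proof of point 3 of Theorem \ref{t2}.} By symmetry assume $x<y$, and write $\Lambda(x)$, $\Lambda(y)$ for the two levels. Let $D^\circ$ be an independent variable with distribution function $\hat h_q$. Then $\Lambda(y)-\Lambda(x)$ is the mass of the event
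$$\{\tau^+=0,\quad x-X_t<D^\circ+\tau^-\le y-X_t\}.$$
The part $\tau=\emptyset$ tends to $0$, because $X_t\to-\infty$. On the part $\tau\ne\emptyset$, each $\xi_i$ lies in an interval of length $y-x$ determined by $\tau^i$, $X_t$ and $D^\circ$. Lemma \ref{l4}, applied for fixed $D^\circ$, bounds this part by $C\sqrt q\,\Lambda(y)+o(1)$.

Moreover $\liminf\Lambda\ge1/q$ at both levels, by (\ref{empty}). So (\ref{up}) and (\ref{low}) show that every limit point of $P_t(S_t\le x)/P_t(S_t\le y)$ equals $(1+O(\sqrt q))\,h_q(x)/h_q(y)$. It remains to let $q\downarrow0$.

\medskip
\noi 6) {\it Proof of Theorem \ref{t1} and of point 2 of Theorem \ref{t2}.} Now $z\le y+b$. Every stick that contributes to $\Lambda$ therefore has $-y-b\le\xi_i\le0$, and Lemma \ref{l4} gives
$$\Lambda\le q^{-1}E_t[\hat h_q(z)]+C\sqrt q\,\Lambda+o(1).$$
Thus $\Lambda$ is bounded. By (\ref{up}) and (\ref{WH}), $\Pi_t\le(1+C\sqrt q)E_t[V(y,z)]+o(1)$. Since $V(y,z)\le V(y,y+b)$ and $q$ is arbitrary,
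\begin{equation}\label{up2}
\Pi_t\le E_t[V(y,z)]+o(1).
\end{equation}

For the lower bound let $0\le\Xi\le1$, and apply point 1 of Lemma \ref{l1} on $[u,t-u]$:
$$tE_t[\Xi;S_t\le y]\ge\int_u^{u+K}E_t\big[\Xi;\ S_u\le y,\ \hat S_u\le z,\ S_{u,r}\le y-X_u,\ D_{u,r}\le z-\hat X_u\big]dr .$$
Move the last block of length $u$ next to $[0,u+K]$ and apply Lemma \ref{l2} with $v=t$. The right side becomes $E_t[\phi_K(z)]+o(1)$, where
$$\phi_K(z)=E\big[\Xi\,V_K(y-X_u,\,z-\hat X_u);\ S_u\le y,\ \hat S_u\le z\big].$$
Here $V_K$ is the integral (\ref{V}) restricted to $[0,K]$, and $X$, $\hat X$ are independent, with the laws of $X$ and $-X$ under $P$.

We use this in two cases. For $u=0$ and $\Xi=1$, we have $\phi_\infty(z)=V(y,z)$. If $P$ oscillates, then $\phi_\infty(y-a)$ is the integrand in (\ref{two}), by (\ref{W}). In both cases $\phi_\infty-\phi_K$ is finite and nondecreasing in $z$, so it tends to $0$ uniformly on $z\le y+b$. Hence
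$$tE_t[\Xi;S_t\le y]\ge E_t[\phi_\infty(z)]-o(1).$$
With (\ref{up2}), the first case proves (\ref{ballot}). In the second case, the lower bounds for $\Xi$ and $1-\Xi$ add up to the upper bound (\ref{up2}), and this proves (\ref{two}). \qed

\section{Long L\'evy bridges and random orderings}\label{bri}

If $P$ oscillates, then $\psi(\gamma)>0$ for $\gamma\ne0$. Otherwise $e^{\gamma X}$ would be a positive supermartingale and would converge. The Cram\'er rate function of $X_1$ therefore vanishes at $0$. Cram\'er's theorem, which needs no moment assumption (\cite{DZ}, Theorem 2.2.3), gives
\begin{equation}\label{cram}
P(|X_t|\le\eps t)\ge e^{-o(t)}\qquad\text{for every }\eps>0 .
\end{equation}

The laws in (A), (B) and (C) are exchangeable. We check the estimate of Definition \ref{def}.

\smallskip
\noi (A) Under $P$ the deviation has probability at most $2e^{-ct}$, by Hoeffding's inequality. A density bounded by $e^{o(t)}$ leaves it negligible.

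\smallskip
\noi (B) Let $c=\inf_{|x|\le2}p_1(x)>0$. Integrating over unit intervals centred at the points $jx/k$, we get $p_k(x)\ge c^k$ for integers $k\ge|x|$. With $k=\lceil2\eps t\rceil$, this gives $p_t(a_t)\ge c^kP(|X_{t-k}|\le\eps t)$ for large $t$. By (\ref{cram}), $p_t(a_t)\ge e^{-o(t)}$. So on $\F_{t-1}$ the density $p_1(a_t-X_{t-1})/p_t(a_t)$ of the bridge is at most $e^{o(t)}$. The blocks that meet $[t-1,t]$ change the empirical mean by $O(1/t)$, and we conclude as in (A).

\smallskip
\noi (C) The interval $[0,u]$ receives a binomial number of jumps, at uniform times, with sizes sampled without replacement. The law of this block converges to its law under $P$ in total variation. So the empirical mean has expectation $E[G]+o(1)$. Changing one jump time alters at most two blocks, and the bounded differences inequality gives an exponentially small bound for the deviation.

\begin{proof}[Proof of Corollary \ref{cor}]
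In (C) the jumps occur in uniform random order. Under $P$ each holding time has mean $1$, so the integral (\ref{V}) equals the series in point 1. Apply Theorem \ref{t1} at the level $y+1/2$.

For point 2, formula (\ref{two}) gives $tP_t(\Gamma;S_t\le y)\to\W(\Gamma;S_\infty\le y)\,\hat U(y-a)$ for every $y>0$. The measures $tP_t(\Gamma;S_t\in dy)$ therefore converge vaguely. The product rule for Stieltjes measures identifies the limit as in (\ref{mix}).
\end{proof}

\section{Penalization with $e^{\lambda S_t+\mu X_t}$}\label{pexp}

This section proves Theorem \ref{t3}. We use twice a consequence of Fatou's lemma: probability densities whose lower limit is a.s.\ at least $1$ converge to $1$ in $L^1$. Note also that $\psi$ is convex and positive off $0$, so it is strictly monotone on each side of $0$, where finite.

\medskip
\noi 1) {\it The region $R_3$, and $R_2$ with $\alpha>0$.} We treat both theorems at once. Let $(B_t,\oplus)$ be either $(e^{S_t},\vee)$ or $(A_t,+)$, with $\psi$ finite everywhere in the second case. The weight is $B_t^\lambda e^{\mu X_t}$, and
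$$B_{t+u}=B_t\oplus e^{X_t}\,(B_u\circ\vartheta_t).$$
Under any L\'evy law, let $\gamma>0$ be such that $\kappa=E[e^{\gamma X_1}]<\infty$. Put $p=\gamma\vee1$ and $b_t=E[B_t^\gamma]^{1/p}$. Then $b_t$ is finite by Doob's inequality. By Minkowski's inequality if $\gamma\ge1$, and by subadditivity if $\gamma<1$,
$$b_t\le b_{t+u}\le b_t+\kappa^{t/p}\,b_u .$$
Consequently
\begin{equation}\label{mom}
\kappa<1\ \Rightarrow\ E[B_\infty^\gamma]<\infty,\qquad\qquad\kappa\le1\ \Rightarrow\ b_{t+u}/b_t\to1 .
\end{equation}
For $\lambda\le0$, the variable $B_1^\lambda$ is integrable under all the laws used below. It is at most $1$ in the first case, and at most $\exp(\lambda\inf_{[0,1]}X)$ in the second.

\smallskip
\noi a) On $R_3$, the penalized law is proportional to $B_t^\lambda\cdot P^{(\mu)}$. Under $P^{(\mu)}$, the first implication in (\ref{mom}) with $\gamma=-\mu$ gives $B_\infty<\infty$. If $\lambda>0$, then $\psi(\alpha)<\psi(\mu)$, and the same implication with $\gamma=\lambda$ shows that $B_\infty^\lambda$ is integrable. For every $\lambda$, therefore, $B_t^\lambda\to B_\infty^\lambda>0$ in $L^1(P^{(\mu)})$.

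\smallskip
\noi b) On $R_2$ with $\alpha>0$, the penalized law is proportional to $(B_te^{-X_t})^\lambda\cdot P^{(\alpha)}$. Let $\check B$ be the functional $B$ of $-X$. By the Markov property and time reversal, the density on $\F_u$ with respect to $P^{(\alpha)}$ is
$$\frac{z_{t-u}(B_ue^{-X_u})}{z_t(0)},\qquad\text{where }z_t(x)=E^{(\alpha)}\big[(xe^{-X_t}\oplus\check B_t)^\lambda\big].$$
Since $E^{(\alpha)}[e^{-\alpha X_1}]<1$, we have $\check B_\infty<\infty$, and $e^{-X_t}\to0$ in probability. If $\lambda\le0$, then $z_t(x)\to E^{(\alpha)}[\check B_\infty^\lambda]>0$ for every $x$. If $\lambda>0$, then $z_t(x)\ge z_t(0)$ and $\psi(\mu)\le\psi(\alpha)$, so (\ref{mom}) gives $z_{t-u}(0)/z_t(0)\to1$. In both cases the density has lower limit at least $1$, and the limit is $P^{(\alpha)}$.

\medskip
\noi 2) {\it Two ratio limits.} Put
$$F_t=e^{\alpha S_t-\mu D_t},\quad Z_t=E[F_t],\quad w(x)=e^{\alpha x^+-\mu x^-},\quad m_t(x)=E[w(x+X_t)],\quad m_t=m_t(0).$$
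Let $Q_t=F_t\cdot P/Z_t$. By point 1 of Lemma \ref{l1}, jointly with $X_t$,
\begin{equation}\label{rec}
tZ_t=\int_0^tm_{t-r}Z_r\,dr .
\end{equation}
This shows that $Z_t=\infty$ unless $\psi(\alpha\vee0)$ and $\psi(\mu\wedge0)$ are finite.

The parameters left after step 1 satisfy $\alpha\le0\le\mu$. The case $\alpha=\mu=0$ is trivial, so from now on $\lambda<0$. Then $w\le1$ and $\log w$ is Lipschitz. Let $\pi_t=w(X_t)\cdot P/m_t$.

\begin{lemma}\label{l5}
For all $x\in\R$ and $u\ge0$, $m_{t-u}(x)/m_t\to1$. Under $\pi_t$, the variable $X_t$ tends in law to $-\infty$ if $\mu=0$, to $+\infty$ if $\alpha=0$, and to the law with density $(\alpha\mu/\lambda)\,w$ otherwise.
\end{lemma}

\begin{proof}
Fix $x_0$. By (\ref{cram}), the laws $w(x_0+X_t)\cdot P/m_t(x_0)$ are of type (A). By Lemma \ref{l2} they converge to $P$. Their density on $\F_u$ is $m_{t-u}(x_0+X_u)/m_t(x_0)$, and its logarithm is Lipschitz in $X_u$, uniformly in $t$. Hence $m_{t-u}(x_0+x)\sim m_t(x_0)$ for every $x$ in the support of $X_u$.

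Consider the numbers $d$ such that $m_t(x_0+d)\sim m_t(x_0)$ for all $x_0$. They form a closed group, which contains all differences of points in the support of $X_1$. As $P$ is non-lattice, this group is $\R$. The first assertion follows.

Let $\rho$ be a limit point, on $[-\infty,\infty]$, of the laws of $X_t$ under $\pi_t$, and let $\nu=\rho/w$ on $\R$. Since $m_t(x)/m_t=\pi_t[w(x+X_t)/w(X_t)]$, we have
$$1=\rho(\{\infty\})\,e^{\alpha x}+\rho(\{-\infty\})\,e^{\mu x}+\int w(x+a)\,\nu(da),\qquad x\in\R .$$
The operator $(\partial_x-\alpha)(\partial_x-\mu)$ maps $w$ to $\lambda\delta_0$. Applying it, we find $\nu(da)=(\alpha\mu/\lambda)\,da$. If $\alpha\mu\ne0$, the measure $w\nu$ already has mass $1$. If $\alpha\mu=0$, then $\nu=0$ and the identity determines the two atoms.
\end{proof}

\begin{lemma}\label{l6}
For every $u$, $Z_{t-u}/Z_t\to1$. Under $Q_t$, the variable $S_t$ is tight if $\alpha<0$, and tends to $\infty$ in probability if $\alpha=0$. The variable $D_t$ is tight if $\mu>0$.
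\end{lemma}

\begin{proof}
From $w(a)w(b)\le w(a+b)$ we get $m_sm_{s'}\le m_{s+s'}$. With (\ref{rec}) at time $r$, this gives $r\,m_{t-r}Z_r\le tZ_t$. The range $r>t-\sqrt t$ thus contributes $o(tZ_t)$ to (\ref{rec}), and likewise at time $t-u$. So
\begin{equation}\label{rec2}
tZ_t\sim\int_0^{t-\sqrt t}m_{t-r}Z_r\,dr,\qquad tZ_{t-u}\sim\int_0^{t-\sqrt t}m_{t-u-r}Z_r\,dr ,
\end{equation}
and Lemma \ref{l5} gives the first assertion.

In the representation behind (\ref{rec}), $S_t$ is at least the positive part of an increment which, given $r$, has the law of $X_{t-r}$ under $\pi_{t-r}$. If $\alpha=0$, Lemma \ref{l5} and (\ref{rec2}) therefore give $S_t\to\infty$.

On $\{S_{u,u+t}\ge D_u\}$ we have $F_{u+t}=e^{\alpha X_u}F_t\circ\vartheta_u$. Hence
\begin{equation}\label{mar}
E[F_{u+t}\,|\,\F_u]\ge e^{\alpha X_u}\,Z_t\ Q_t(S_t\ge x)\big|_{x=D_u}.
\end{equation}
Taking expectations, we obtain $\limsup_tQ_t(S_t\ge R)\le1/E[e^{\alpha X_u};D_u\le R]$. As $R\to\infty$ the bound tends to $e^{-u\psi(\alpha)}$. If $\alpha<0$, this is arbitrarily small for large $u$, so $S_t$ is tight. Time reversal exchanges $S_t$ and $D_t$ and replaces $X$ by $-X$, which gives the last assertion.
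\end{proof}

\noi 3) {\it The limit laws when $\alpha\le0\le\mu$.}

\smallskip
\noi a) Let $\alpha=0$. By (\ref{mar}) and Lemma \ref{l6}, the density of $Q_t$ on $\F_u$ has lower limit at least $1$. So $Q_t$ converges to $P$.

\smallskip
\noi b) Let $\mu=0$, and fix $R>0$. By Lemma \ref{l5}, $P(X_t\le R)\sim m_t$, and $X_t\to-\infty$ under $P_t=P(\,\cdot\,|\,X_t\le R)$. These laws are of type (A). Points 1 and 3 of Theorem \ref{t2}, with $R\ge y\vee1$, give
$$\frac{P(\Gamma;S_t\le y)}{P(S_t\le1)}\to\frac{\W(\Gamma;S_\infty\le y)}{U(1)},\qquad y>0,\ \Gamma\in\F_u .$$
Since $S_t$ is tight under $Q_t$, we may integrate $e^{\alpha y}$ against these measures. We find that $Z_t/P(S_t\le1)$ has a finite positive limit. Moreover, under $Q_t$ the pair $(1_\Gamma,S_t)$ converges in law to $(1_\Gamma,S_\infty)$ under the normalized measure $e^{\alpha S_\infty}\cdot\W$.

\smallskip
\noi c) Let $\alpha<0<\mu$, and let $g\ge0$ be continuous, nonzero and compactly supported. By Lemma \ref{l5}, $E[g(X_t)]\sim(\alpha\mu/\lambda)\,m_t\int g$. The laws proportional to $g(X_t)\cdot P$ are of type (A), and under them $X_t$ has limiting density $g/\!\int g$. Put $\Sigma=S_\infty\vee(a+\hat S_\infty)$. For $\Xi\ge0$ the integrand in (\ref{two}) is monotone in $a$, hence continuous a.e. So
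$$\frac t{m_t}\,E[\Xi\,g(X_t);S_t\le y]\to\frac{\alpha\mu}\lambda\int g(a)\ \W\otimes\hat\W[\Xi;\Sigma\le y]\,da .$$
Since $(S_t,X_t)$ is tight under $Q_t$, it follows that $tZ_t/m_t$ has a finite positive limit. Moreover, under $Q_t$ the triple $(\Xi,S_t,X_t)$ converges in law to $(\Xi,\Sigma,a)$ under the probability
\begin{equation}\label{calQ}
\mathcal Q\ \propto\ e^{\lambda\Sigma+\mu a}\cdot\W\otimes\hat\W\otimes da .
\end{equation}
Finally $\int e^{\lambda\Sigma+\mu a}da=(\lambda/\alpha\mu)\,e^{\alpha S_\infty}e^{-\mu\hat S_\infty}$. So the first marginal of $\mathcal Q$ is proportional to $e^{\alpha S_\infty}\cdot\W$. Theorem \ref{t3} is proved. \qed

\section{Penalization with $A_t^\lambda e^{\mu X_t}$}\label{hy}

We now prove Theorem \ref{t4}. By step 1 of Section \ref{pexp}, we may assume $\alpha\le0\le\mu$ and $\lambda<0$. The penalized law is proportional to $H_t^\lambda\cdot Q_t$, where
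$$H_t=A_te^{-S_t}.$$
Write $Z_t^{\alpha,\mu}$ to display the parameters, and put $Z'=Z^{\alpha,1/2}$ and $Z''=Z^{-1/2,\mu}$.

\medskip
\noi 1) {\it Orders of magnitude.} The process now has mean zero and finite variance. If $\alpha\mu\ne0$, the local limit theorem \cite{St65} gives $m_t\asymp t^{-1/2}$. So $Z_t$, $Z'_t$ and $Z''_t$ are all of order $(1+t)^{-3/2}$.

If $\mu=0$, then $Z'_t\asymp(1+t)^{-3/2}$ and $Z''_t\asymp Z_t\asymp P(S_t\le1)$. In this case $m_t\to1/2$ and $Z$ decreases, so (\ref{rec2}) gives $tZ_t\sim\frac12\int_0^tZ_r\,dr$. By Karamata's theorem, $Z$ is regularly varying with index $-1/2$. The case $\alpha=0$ is symmetric.

In all cases, for large $t$,
\begin{equation}\label{conv}
\int_0^tZ'_sZ''_{t-s}\,ds\le CZ_t,\qquad\sum_{s\in J_t}Z'_sZ''_{t-s-1}\le CZ_t,
\end{equation}
where $J_t=\{0,1,\dots,\lfloor t\rfloor-1\}\cup\{t-1\}$. Furthermore, the integral restricted to $[K,t-K]$ if $\alpha\mu\ne0$, or to $[K,t]$ if $\mu=0$, is at most $(CK^{-1/2}+o(1))Z_t$.

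\medskip
\noi 2) {\it Comparison of $A_t$ with $e^{S_t}$.} For $s\le s'\le t$ we have $S_t\ge S_s$, $S_t-X_s\ge D_s$, $S_t-X_{s'}\ge S_{s',t}$ and $D_t\ge D_{s',t}$. Therefore
\begin{equation}\label{cut}
F_t\,e^{(X_s-S_t)/2}e^{(X_{s'}-S_t)/2}\le e^{\alpha S_s-D_s/2}\ e^{-S_{s',t}/2-\mu D_{s',t}} .
\end{equation}
Taking $s'=s$, we get
\begin{equation}\label{occ}
Q_t[e^{X_s-S_t}]\le Z'_sZ''_{t-s}/Z_t .
\end{equation}
By (\ref{conv}), $Q_t[H_t]\le C$.

Next let $O_s$ be the oscillation of $X$ on $[s,s+1]$; it has all exponential moments. For some $s\in J_t$, the supremum of $X$ on $[s,s+1]$ equals $S_t$. For this $s$ we have $H_t\ge e^{-O_s}$, and both $S_t-X_s$ and $S_t-X_{s+1}$ are at most $O_s$. Using (\ref{cut}) with $s'=s+1$ and the independence of increments,
$$E[F_tH_t^{2\lambda}]\le E\big[e^{(2|\lambda|+1)O_0}\big]\sum_{s\in J_t}Z'_sZ''_{t-s-1}\le CZ_t .$$
So $H_t^\lambda$ is bounded in $L^2(Q_t)$, and its mean is bounded below by Jensen's inequality. It follows that $\log H_t$ is tight under both penalized laws. Also, events whose $Q_t$-probability tends to $0$ have probability tending to $0$ under the new penalized law.

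\medskip
\noi 3) {\it The limit laws.}

\smallskip
\noi a) Let $\alpha<0<\mu$, and let $\hat A$ be the exponential functional of $\hat X$. By (\ref{occ}) and step 1, $H_t$ exceeds $(A_K+e^{X_t}\hat A_K)e^{-S_t}$ by a quantity of $Q_t$-mean at most $CK^{-1/2}+o(1)$. For fixed $K$, the latter variable converges in law, jointly with $1_\Gamma$, as described by (\ref{calQ}). Letting $K\to\infty$, we see that $(1_\Gamma,H_t)$ converges in law to
$$\big(1_\Gamma,\ (A_\infty+e^a\hat A_\infty)e^{-\Sigma}\big)\quad\text{under }\mathcal Q .$$
The second coordinate is finite by Fatou's lemma. By uniform integrability, $Q_t[1_\Gamma H_t^\lambda]$ converges to a constant multiple of
$$\W\otimes\hat\W\Big[1_\Gamma\int(A_\infty+e^a\hat A_\infty)^\lambda e^{\mu a}da\Big]={\rm B}(\mu,-\alpha)\ \W[1_\Gamma A_\infty^\alpha]\ \hat\W[\hat A_\infty^{-\mu}],$$
where ${\rm B}$ is the beta function. For $\Gamma=\Omega$ this is finite and positive by step 2.

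\smallskip
\noi b) Let $\mu=0$. The same argument, with $A_Ke^{-S_t}$ and step 3 b) of Section \ref{pexp}, gives a constant multiple of $\W[1_\Gamma A_\infty^\alpha]$.

\smallskip
\noi c) Let $\alpha=0$. Denote the penalized law by $Q_t^A$, and put $Z_t^A=E[(A_te^{-X_t})^\lambda]$. By time reversal, $Z_t^A$ is nonincreasing. The density of $Q_t^A$ on $\F_u$ is
$$\frac{Z^A_{t-u}}{Z_t^A}\ Q^A_{t-u}\big[(1+x/A_{t-u})^\lambda\big]\Big|_{x=A_ue^{-X_u}} .$$
By Lemma \ref{l6} and step 2, $A_t=H_te^{S_t}\to\infty$ in probability under $Q_t^A$. The density thus has lower limit at least $1$, and $Q_t^A$ converges to $P$. \qed

\section{Further discussions about these penalizations}

We close with the points that the arguments above do not settle.
\begin{itemize}
\item Formula (\ref{mix}) is integrated in $y$. Conditioning on the exact value $S_t=y$, as in Theorem \ref{tB}, would require estimates for the density of $S_t$.
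\item Steps 3 b) and 3 c) of Section \ref{pexp} give joint convergence in law. They therefore cover continuous weights $\varphi(S_t)\le Ce^{-\eps S_t}$ and $f(X_t,S_t)\le Ce^{-\eps(2S_t-X_t)}$, whenever the limiting mass is positive. We have not determined the sharp integrability conditions, which are known for Brownian motion \cite{RVY2,RVY3}.
\item The exponential moments in Theorem \ref{t4} are probably more than is needed. Some condition is required, because large negative jumps can make $A_t^\lambda$ non-integrable.
\end{itemize}

\end{document}
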